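\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Weyl invariant polynomials in every dimension]{Weyl invariant polynomials on Riemannian, Hermitian and K\"ahler manifolds of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a linear combination of complete contractions of partial derivatives of a Riemannian, Hermitian or K\"ahler metric. For each fixed dimension $n$, we prove that $P$ is independent of the coordinates if and only if certain averages of its coefficients satisfy an edge-contraction relation with a correction term of order $1/n$. This answers a question of H.~Xu, whose criterion concerns K\"ahler metrics in all dimensions at once. We also find the exact range of dimensions in which a dimension-free criterion is valid, and we express all Riemannian and Hermitian invariants by an explicit sum over spanning forests.
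\end{abstract}

\maketitle

\section{Introduction}

Let $g_{ij}$ be the components of a Riemannian metric in a coordinate chart, and let $g_{ij,\alpha}$ be their partial derivatives. By Weyl's invariant theory, the polynomials in $g^{ij}$ and $g_{ij,\alpha}$ that do not depend on the chart are spanned by complete contractions of the curvature tensor and its covariant derivatives (cf.\ \cite{Gil}). This description does not tell us whether a given polynomial is one of them.

Xu \cite{Xu} asked for a test of invariance that uses only the coefficients of the polynomial, and he found one for K\"ahler metrics. There the contractions are encoded by directed graphs. He proved that a sum $\sum_H c(H)(-1)^{|V(H)|}H/|\Aut(H)|$ over stabilizable graphs is invariant exactly when $c(H)$ depends only on the stabilization of $H$ \cite[Cor.~3.6]{Xu}. The Riemannian case, for which the question was posed, was left open. Moreover, the criterion treats distinct graphs as linearly independent, and it can fail in a fixed dimension (Remark~\ref{rmstab}).

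In this paper we answer the question for Riemannian, Hermitian and K\"ahler metrics in each dimension $n\geq1$. To a polynomial $P$ and a graph $H$ we attach an average $\gamma(H)$ of coefficients of $P$. In Theorem~\ref{main} we prove that $P$ is invariant if and only if
$$\gamma(H_h)=\gamma(H/h)+\frac1n\sum_x\gamma(H^x/h).$$
Here $h$ is a half-edge, $H_h$ is a symmetrization at its vertex, $H/h$ is the contraction of its edge, and $H^x$ is obtained by switching this edge with another one. For $n\geq2$, only trivalent vertices need to be tested. The theorem also applies to differential operators with any number of arguments.

As $n\to\infty$, the relation becomes $c(H_h)=c(H/h)$, which in the K\"ahler case is Xu's condition. Theorem~\ref{range} determines exactly when this simpler relation characterizes the invariants with $2k$ derivatives. The range is $n\geq 2k$ for K\"ahler metrics and $n\geq2k+1$ for Riemannian and Hermitian metrics, except that $n\geq2$ suffices for Hermitian metrics when $k=1$. Theorem~\ref{forest} gives the coefficients of all Riemannian and Hermitian invariants, in arbitrary coordinates and in every dimension, as sums over forests. It is the counterpart of the K\"ahler formulas \cite[Thms.~2.5, 3.5, 4.6]{Xu}.

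The graph calculus on K\"ahler manifolds was developed further by Xu and Yau \cite{XY} and by Liu and Xu \cite{LX}. Markl \cite{Mar} showed that many kinds of natural operators are the cocycles of a graph complex once the dimension is large enough; see also \cite{JM} for linear connections. Our dimension-free relation is a cocycle condition of this kind, and we start from the same classical reduction to jet groups \cite{KMS}. Graphs for Riemannian curvature invariants were studied by Weingart \cite{Wei}, and dimension-dependent curvature identities by Gilkey, Park and Sekigawa \cite{GPS,GPS2}. These last works deal with expressions that are already known to be invariant.

Several ideas come from other subjects. The $1/n$ term has the shape of the orthogonality relations of Weingarten calculus \cite{CM}. Kleinert and Chervyakov \cite{KC} studied, in low orders, how coordinate independence is related to partial integration in Feynman diagrams. The tree weights of Section~\ref{secforest} are the Feynman rules of the nonlinear sigma model, whose on-shell amplitudes are well known to be covariant (see e.g.\ \cite{CCLS}). To our knowledge, the criterion in fixed dimension, the sharp ranges and the forest formula are new.

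\section{Marked semistable graphs}\label{secgraph}

We refer to the Riemannian, Hermitian and K\"ahler cases as (R), (H) and (K). In the two \emph{complex cases} (H) and (K), coordinates are holomorphic and $n$ is the complex dimension. We fix an integer $m\geq0$, the number of functions $f_1,\dots,f_m$ on which our expressions act. Invariants of the metric alone correspond to $m=0$.

In the complex cases every half-edge has a \emph{type}, unbarred (outward) or barred (inward), and a pair of half-edges is \emph{admissible} if their types differ. In (R) there is only one type, and any two distinct half-edges form an admissible pair.

\begin{definition}
A \emph{vertex system} $X$ is a finite set of half-edges, distributed among a set $V(X)$ of ordinary vertices and $m$ distinguished vertices labeled $f_1,\dots,f_m$. Each ordinary vertex must have degree at least $3$ and contain an admissible pair. In (R) and (H), one admissible pair is chosen at each ordinary vertex and called its \emph{marking}. There are no markings in (K).

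A \emph{matching} $\mu$ of $X$ is a partition of the half-edges into admissible pairs $\{x,x'\}$, called edges. A \emph{graph} is a pair $H=(X,\mu)$, and its \emph{weight} is $|E(H)|-|V(H)|$. Isomorphisms are bijections of half-edges that preserve all of this structure, including the labels.
\end{definition}

A graph represents a complete contraction. An ordinary vertex with marking $\{a,b\}$ and remaining half-edges $\alpha$ stands for $g_{ab,\alpha}$. In (K) it stands for the derivative of a K\"ahler potential along all its half-edges. A distinguished vertex stands for a partial derivative of its function, and an edge for the inverse metric. Thus in (K) our graphs are the semistable graphs of \cite{Xu}.

Put $r(u)=\deg u-2$ for an ordinary vertex and $r(u)=\deg u$ for a distinguished one. In a graph of weight $k$ the total number of derivatives is
\begin{equation}\label{eqweight}
\sum_u r(u)=2k .
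\end{equation}
In particular $|V(H)|\leq2k$, and the set $\mathcal G(k)$ of isomorphism classes of such graphs is finite. Fix $k\geq1$. For a function $c:\mathcal G(k)\to\mathbb C$, put
\begin{equation}\label{eqP}
P_c=\sum_{H\in\mathcal G(k)}c(H)\frac{(-1)^{|V(H)|}}{|\Aut(H)|}\,H .
\end{equation}
We extend $c$ by zero to other weights, and linearly to formal sums of graphs. We call $P_c$ \emph{invariant in dimension $n$} if its value on $n$-dimensional manifolds does not depend on the coordinates.

Every $P_c$ is unchanged by affine changes of coordinates. Conversely, by the first fundamental theorem of invariant theory \cite{Weyl}, every polynomial with this property that is linear in each $f_j$ and has $2k$ derivatives is of the form $P_c$. So \eqref{eqP} is no restriction.

\begin{definition}
A \emph{flag} is a pair $(X,h)$, where $h$ is a half-edge at an ordinary vertex $v$ that forms an admissible pair with every other half-edge at $v$. The marking of $v$ is disregarded. The \emph{degree} of the flag is $\deg v$. We define two formal sums of vertex systems.
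\begin{enumerate}
\item[(i)] $X_h$ is the sum, over all $a\neq h$ at $v$, of $X$ with $v$ marked by $\{h,a\}$. In (K) we put $X_h=X$.
\item[(ii)] Let $\{h,x\}$ be admissible, with $x$ at a vertex $u$. If $u=v$, put $X/hx=0$. Otherwise $X/hx$ is obtained by deleting $h,x$ and merging $v$ into $u$. If $u$ was marked by $\{x,b\}$, we sum over the markings $\{a,b\}$ with $a\neq h$ at $v$. In all other cases $u$ keeps its marking or label, if it has one.
\end{enumerate}
If $H=(X,\mu)$ is a graph, we also call $(H,h)$ a flag, and we put
$$H_h=(X_h,\mu),\qquad H/h=\big(X/hh',\ \mu\setminus\{\{h,h'\}\}\big).$$
If $\{h,x\}$ is admissible and $x\neq h'$, then $H^x$ is obtained from $H$ by replacing the edges $\{h,h'\},\{x,x'\}$ with $\{h,x\},\{h',x'\}$.
\end{definition}

In (R) every half-edge at an ordinary vertex gives a flag. In the complex cases, $h$ must be the only half-edge of its type at $v$. Note that $H/h=0$ if $h$ lies on a loop.

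\begin{definition}
A function $c$ on $\mathcal G(k)$ is a \emph{Weyl function} if
\begin{equation}\label{eqweyl}
c(H_h)=c(H/h)\qquad\text{for every flag }(H,h).
\end{equation}
\end{definition}

The name is taken from \cite{Xu}. In (K), Equation \eqref{eqweyl} says that $c$ is unchanged when a contractible edge is contracted, and that $c(H)=0$ when the only inward or the only outward edge at some ordinary vertex is a loop. Contracting edges as long as possible, we see that $c$ vanishes on non-stabilizable graphs and otherwise depends only on the stabilization. This is Xu's condition.

\section{Weyl invariants in a fixed dimension}\label{secfixed}

Fix $n\geq1$ and $P=P_c$. We evaluate $P$ at the origin of coordinates $z_1,\dots,z_n$ (real in (R)) in which $g(0)$ is the identity matrix. With auxiliary variables $y_1,\dots,y_n$, encode the metric in the three cases by
$$\ell=\tfrac12\sum g_{ij}\,y_iy_j,\qquad \ell=\sum g_{i\bar j}\,y_i\bar y_j,\qquad \ell=\Phi,$$
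where $\Phi$ is the Taylor series of a K\"ahler potential with its holomorphic and antiholomorphic terms removed. Let $\ell_0$ correspond to the Euclidean metric, and expand in monomials $M$:
$$\ell=\ell_0+\sum_M t_M\,M,\qquad f_j=\sum_M t_{j,M}\,M .$$
Then $P$ is a polynomial in the Taylor coefficients $t$. We write $\partial_M$ for $\partial/\partial t_M$, or for $\partial/\partial t_{j,M}$ if $M$ is attached to $f_j$, and we extend this notation linearly in $M$.

A \emph{coloring} $\chi$ of a vertex system is a map from its half-edges to $\{1,\dots,n\}$. We write $\chi\sim\mu$ if $\chi$ is constant on each edge of $\mu$. A coloring attaches a monomial $M_u$ to each vertex $u$: a half-edge $a$ at $u$ contributes $y_{\chi(a)}$ if it is marked and $z_{\chi(a)}$ if it is not, conjugated when $a$ is barred.

\begin{definition}
For a colored vertex system, put
$$C(X,\chi)=(-1)^{|V(X)|}\Big(\prod_u\partial_{M_u}\Big)P\,\Big|_{t=0},$$
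where $u$ runs over all vertices. Up to sign and factorials, this is the coefficient of one monomial of $P$. The \emph{mean coefficient} of $P$ at a graph $H=(X,\mu)$ is
$$\gamma(H)=n^{-|E(H)|}\sum_{\chi\sim\mu}C(X,\chi).$$
\end{definition}

Unlike $c$, the function $\gamma$ is determined by the polynomial $P$ in dimension $n$. The next lemma computes it from any presentation \eqref{eqP}.

\begin{lemma}\label{coeff}
We have $C(X,\chi)=\sum_{\nu\sim\chi}c(X,\nu)$. Hence
\begin{equation}\label{eqgamma}
\gamma(X,\mu)=\sum_\nu n^{\kappa(\mu,\nu)-|\mu|}\,c(X,\nu),
\end{equation}
where $\nu$ runs over the matchings of $X$ and $\kappa(\mu,\nu)$ is the number of cycles of $\mu\cup\nu$, a common edge being counted as one cycle.
\end{lemma}

\begin{proof}
At the origin, a graph $G$ is a sum over the colorings of its edges of products $\prod_w\lambda_w$, where $\lambda_w$ is the derivative of $\ell$ or $f_j$ prescribed by the colored vertex $w$. Each $\lambda_w$ is linear in $t$. If $u$ and $w$ are both ordinary or have the same label, then $\partial_{M_u}\lambda_w$ is the number of bijections from the half-edges of $w$ to those of $u$ that preserve types, markings and colors. Otherwise it is zero.

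By the Leibniz rule, $(\prod_u\partial_{M_u})G|_{t=0}$ therefore counts the isomorphisms from the vertex system of $G$ to $X$ that carry the matching of $G$ to some $\nu\sim\chi$. Each such $\nu$ with $(X,\nu)\cong G$ arises $|\Aut(G)|$ times. This proves the first formula. The second follows because exactly $n^{\kappa(\mu,\nu)}$ colorings are compatible with both $\mu$ and $\nu$.
\end{proof}

Let $\mathfrak g_r$ be the span of the vector fields $z^\alpha\partial/\partial z_i$ with $|\alpha|=r$. For $\xi\in\mathfrak g_r$ with $r\geq2$, the Lie derivative acts on $\ell$ and $f_j$ as
$$L_\xi=\sum_i\xi^i\frac{\partial}{\partial z_i}+\sum_{i,l}y_l\frac{\partial\xi^i}{\partial z_l}\frac{\partial}{\partial y_i}.$$
It acts on polynomials in $t$ as
\begin{equation}\label{eqD}
D_\xi=\partial_{L_\xi\ell_0}+\sum_M t_M\,\partial_{L_\xi M},
\end{equation}
where the sum includes the monomials of the $f_j$. In the complex cases, $D_{\bar\xi}$ is defined in the same way with the conjugate variables. We say that $\mathfrak g_r$ \emph{annihilates} $P$ if $D_\xi P=0$, and in the complex cases also $D_{\bar\xi}P=0$, for all $\xi\in\mathfrak g_r$. The following reduction is standard (cf.\ \cite{KMS,Mar}).

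\begin{lemma}\label{lie}
$P$ is invariant in dimension $n$ if and only if $\mathfrak g_r$ annihilates $P$ for all $r\geq2$. It suffices to take $r=2$ if $n\geq2$, and $r=2,3$ if $n=1$.
\end{lemma}

\begin{proof}
Given two charts at a point, affine changes allow us to assume that both are centered there, that $g(0)=I$, and that the transition map has differential $I$ at $0$. Such transition maps act on jets of any fixed order through a connected Lie group. Its Lie algebra is spanned by the fields in $\mathfrak g_r$, $r\geq2$, or by their real parts in the complex cases. In the complex cases the jets of actual metrics form a real form of the space of the $t_M$, so these variables may be treated as independent. Using both $\xi$ and $\sqrt{-1}\,\xi$ then separates $D_\xi$ from $D_{\bar\xi}$. This proves the first assertion. The fields that annihilate $P$ form a Lie algebra, so the second assertion follows from Lemma~\ref{gen} of the appendix.
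\end{proof}

For a flag $(X,h)$ and a matching $\mu$, put $d(\mu)=c(H_h)-c(H/h)$, where $H=(X,\mu)$. For a coloring $\chi$, put
\begin{equation}\label{eqDelta}
\Delta(\chi)=C(X_h,\chi)-\sum_{x:\ \chi(x)=\chi(h)}C(X/hx,\chi),
\end{equation}
where $x$ runs over half-edges such that $\{h,x\}$ is admissible. Let $\delta_\mu$ be the indicator function of the set of colorings compatible with $\mu$.

\begin{lemma}\label{defect}
(i) We have $\Delta=\sum_\mu d(\mu)\,\delta_\mu$.

(ii) $\mathfrak g_r$ annihilates $P$ if and only if $\Delta=0$ for all flags of degree $r+1$.
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{coeff} to each term of \eqref{eqDelta}, and sort the matchings $\mu\sim\chi$ according to the partner $x$ of $h$.

(ii) The colored vertex $v$ of the flag determines the vector field
$$\xi=\Big(\prod_{a\text{ at }v,\ a\neq h}z_{\chi(a)}\Big)\frac{\partial}{\partial z_{\chi(h)}}.$$
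In the complex cases we replace it by its conjugate when $h$ is unbarred. All monomial fields in $\mathfrak g_r$ and their conjugates arise in this way.

In each of the three cases, $L_\xi\ell_0$ is the sum of the monomials of $v$ in the terms of $X_h$. Now let $u\neq v$. The derivation $L_\xi$ acts on those factors of $M_u$ that come from half-edges $x$ with $\{h,x\}$ admissible and $\chi(x)=\chi(h)$. It replaces an unmarked factor by the product over $a\neq h$. It replaces a marked factor by the sum of the products in which one $a$ is marked. So $L_\xi M_u$ is the sum of the monomials of the merged vertex in the terms of $X/hx$, taken over all such $x$ at $u$.

Since $X/hx$ has one ordinary vertex fewer than $X$, Equation \eqref{eqD} gives
$$(-1)^{|V(X)|}\Big(\prod_{u\neq v}\partial_{M_u}\Big)D_\xi P\,\Big|_{t=0}=\Delta(\chi).$$
The polynomial $D_\xi P$ is linear in each $f_j$. Hence, as the colored vertices $u\neq v$ vary, the left-hand side runs through all its coefficients up to nonzero factors.
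\end{proof}

\begin{theorem}\label{main}
Let $n\geq1$. In each of the cases (R), (H) and (K), the polynomial $P$ is invariant in dimension $n$ if and only if its mean coefficients satisfy
\begin{equation}\label{eqmain}
\gamma(H_h)=\gamma(H/h)+\frac1n\sum_{x}\gamma(H^x/h)
\end{equation}
for every flag $(H,h)$ of weight $k$, where $x$ runs over the half-edges $x\neq h'$ such that $\{h,x\}$ is admissible. It suffices to check flags of degree $3$ if $n\geq2$, and flags of degrees $3$ and $4$ if $n=1$.
\end{theorem}

\begin{proof}
Fix a flag $(X,h)$. By Lemma~\ref{defect}~(i), $\Delta$ lies in the span of the real-valued functions $\delta_\mu$. It therefore vanishes if and only if it is orthogonal to all of them, that is, $\sum_{\chi\sim\mu}\Delta(\chi)=0$ for every $\mu$.

We compute this sum from \eqref{eqDelta}. Let $H=(X,\mu)$ have $E$ edges. The first term contributes $n^E\gamma(H_h)$. For $x=h'$ the condition $\chi(x)=\chi(h)$ holds automatically, and the color of the contracted edge is free. So this term contributes $n\cdot n^{E-1}\gamma(H/h)$. For $x\neq h'$, the half-edges $h,h',x,x'$ must all have the same color. After deleting $h$ and $x$, such colorings correspond bijectively to the colorings of the edges of $H^x/h$. So this term contributes $n^{E-1}\gamma(H^x/h)$.

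Thus $\Delta=0$ if and only if \eqref{eqmain} holds for all matchings of $X$. The theorem follows from Lemma~\ref{lie} and Lemma~\ref{defect}~(ii).
\end{proof}

Invariance is an identity between rational functions of the jets of the metric. So the theorem also decides invariance for metrics of any signature.

\begin{example}
In (K) with $k=1$ and $m=0$ there are three graphs,
$$G_1=g_{i\bar i j\bar j},\qquad G_2=g_{i\bar l j}\,g_{l\bar i\bar j},\qquad G_3=g_{i\bar i l}\,g_{j\bar j\bar l}.$$
Put $c_j=c(G_j)$. By \eqref{eqgamma}, the three mean coefficients are $1+1/n$ times
$$c_1,\qquad c_2+\frac{2c_3}{n},\qquad \frac{c_2+(n+1)c_3}{n}.$$
Equation \eqref{eqmain} reads $\gamma(G_2)=\gamma(G_1)$ and $\gamma(G_3)=\gamma(G_1)/n$. For $n\geq2$ this means $c_1=c_2$ and $c_3=0$. For $n=1$ it is the single condition $c_1=c_2+2c_3$.
\end{example}

\section{Weyl functions and the stable range}\label{secrange}

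For fixed $c$, Equation \eqref{eqgamma} shows that $\gamma\to c$ as $n\to\infty$, so \eqref{eqmain} tends to \eqref{eqweyl}. We now determine the dimensions in which the two conditions are equivalent. Put
$$N(k)=\begin{cases}2k,&\text{in (K), and in (H) with }k=1,\\ 2k+1,&\text{in (R), and in (H) with }k\geq2.\end{cases}$$

We use the second fundamental theorem for $O(n)$ and $GL(n)$ in its multilinear form (\cite{Weyl}, \cite[\S12.2]{GW}). It states that if $\sum_\mu d(\mu)\delta_\mu=0$, then the formal sum $\sum_\mu d(\mu)\mu$ is a linear combination of expressions
\begin{equation}\label{eqalt}
\sum_{\pi\in S_{n+1}}\sgn(\pi)\ \nu\cup\big\{\{a_0,b_{\pi(0)}\},\dots,\{a_n,b_{\pi(n)}\}\big\}.
\end{equation}
Here $a_0,\dots,a_n,b_0,\dots,b_n$ are distinct half-edges and $\nu$ is a matching of the remaining ones. In the complex cases the $a_j$ are unbarred and the $b_j$ are barred.

\begin{lemma}\label{sign}
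Let $n\geq N(k)$ and let $(X,h)$ be a flag satisfying \eqref{eqweight}. Then each expression \eqref{eqalt} is sent to its negative by some automorphism of $(X,h)$.
\end{lemma}

\begin{proof}
Suppose that no automorphism does so. Call the $2n+2$ half-edges $a_j,b_j$ \emph{selected}, and let $v$ be the vertex of $h$. At a vertex $u\neq v$, the transposition of two half-edges of the same type is an automorphism if both are marked or both are unmarked. The same holds for any two half-edges at $v$ other than $h$. Two such half-edges cannot both be $a$'s or both be $b$'s.

Hence an ordinary vertex carries at most four selected half-edges. It carries at most two in (K), and $v$ carries at most two in (H). Call a vertex \emph{full} if it is ordinary and trivalent and all its half-edges are selected. A full vertex $u$ carries $2r(u)+1$ selected half-edges, and every other vertex carries at most $2r(u)$. By \eqref{eqweight},
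\begin{equation}\label{eqcount}
2n+2\leq4k+\#\{\text{full vertices}\}.
\end{equation}
In (K) there is no full vertex. In (H) with $k=1$ there is at most one, since $|V(X)|\leq2$ and $v$ is not full. In both cases \eqref{eqcount} gives $n<2k$, a contradiction.

In the remaining cases, the marking of a full vertex $u\neq v$ consists of one $a$ and one $b$. Suppose that the unmarked half-edges of two such vertices are both $a$'s. Exchanging the two vertices is then an automorphism that acts by two transpositions on the $a$'s and by one on the $b$'s. It changes the sign of \eqref{eqalt}, which was excluded. The same applies if both are $b$'s. So there are at most two full vertices besides $v$. Now \eqref{eqcount} gives $2n+2\leq4k+3$, that is, $n\leq 2k$. This is again a contradiction.
\end{proof}

\begin{theorem}\label{range}
(i) If $c$ is a Weyl function, then $P_c$ is invariant in every dimension.

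(ii) If $P_c$ is invariant in one dimension $n\geq N(k)$, then $c$ is a Weyl function.

(iii) There is a function $c$ on $\mathcal G(k)$ that is not a Weyl function, such that $P_c$ is invariant in every dimension $n<N(k)$.
\end{theorem}

\begin{proof}
Part (i) follows from Lemmas \ref{lie} and \ref{defect}.

(ii) By the same lemmas, $\sum d(\mu)\delta_\mu=0$ for every flag $(X,h)$. So $\sum d(\mu)\mu$ is a linear combination of expressions \eqref{eqalt}. Averaging over $\Aut(X,h)$ fixes $\sum d(\mu)\mu$, and by Lemma~\ref{sign} it kills each expression \eqref{eqalt}. Therefore $d=0$.

(iii) We may assume $m=0$, since we can multiply by $f_1\cdots f_m$. With anticommuting variables $\theta_i,\bar\theta_i$, $1\leq i\leq n$, put
\begin{gather*}
\omega=g_{i\bar j}\theta_i\bar\theta_j,\qquad \partial\omega=\theta_p\,\partial_p\omega,\qquad \bar\partial\omega=\bar\theta_q\,\partial_{\bar q}\omega,\\
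\beta=g^{p\bar q}\,\partial_p\omega\,\partial_{\bar q}\omega,\qquad \Lambda=g^{i\bar j}\frac{\partial}{\partial\bar\theta_j}\frac{\partial}{\partial\theta_i}.
\end{gather*}
Repeated indices are summed, and in (R) the bars on indices are dropped. Define
$$Q=\begin{cases}\Lambda^{2k}(\beta^k),&N(k)=2k,\\ \Lambda^{2k+1}(\partial\omega\,\bar\partial\omega\,\beta^{k-1}),&N(k)=2k+1.\end{cases}$$
Expanding the contractions gives $Q=P_c$ with $c$ independent of $n$. The form in parentheses has bidegree $(N(k),N(k))$. So for $n<N(k)$ the polynomial $Q$ is zero, hence invariant. By (i), it remains to show that $Q$ is not invariant for $n=N(k)$. In this dimension $Q$ is nonzero exactly when the form is.

Let $S$ be the two-dimensional germ with metric $(1+z_1)(dz_1^2+dz_2^2)$ in (R), and with K\"ahler potential $|z|^2+\operatorname{Re}(z_1^2\bar z_2)$ in the complex cases. At its origin, $\beta$ equals $(\theta_1\bar\theta_1+\theta_2\bar\theta_2)^2$ or $\theta_1\bar\theta_2\theta_2\bar\theta_1$ respectively, which is a nonzero top form. Let $Y$ be the three-dimensional germ whose metric is Euclidean except for $g_{23}=g_{32}=z_1$ in (R), or $g_{2\bar3}=\overline{g_{3\bar2}}=z_1$ in (H). At its origin, $\partial\omega\,\bar\partial\omega$ is a nonzero top form.

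Take the product $S^k$ if $N(k)=2k$, and $Y\times S^{k-1}$ otherwise. Each of $\partial\omega,\bar\partial\omega,\beta$ is the sum of the corresponding forms on the factors. Their bidegrees are $(2,1),(1,2),(2,2)$, so a top form arises only by taking $\partial\omega\,\bar\partial\omega$ from $Y$, if present, and one $\beta$ from each copy of $S$. These terms are all equal, so $Q(0)\neq0$. On the other hand, we can pass to normal coordinates on one factor: any factor in (R), and a copy of $S$ in the complex cases. The variables $\theta,\bar\theta$ of that factor then disappear from the three forms at the origin, so $Q(0)=0$.
\end{proof}

\begin{corollary}
If $c$ satisfies \eqref{eqweyl} for all flags of degree $3$, then $c$ is a Weyl function.
\end{corollary}

\begin{proof}
By Lemmas \ref{lie} and \ref{defect}, $P_c$ is invariant for all $n\geq2$. Now apply Theorem~\ref{range}~(ii).
\end{proof}

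\begin{remark}\label{rmstab}
A condition on $n$ is needed even for the sums of stabilizable graphs considered in \cite{Xu}. In (K), the expression $\Lambda^k\big((g^{p\bar q}\partial_p\partial_{\bar q}\omega)^k\big)$ involves only stable graphs. It is nonzero on a product of $k$ curves of nonzero curvature, and it vanishes for $n<k$. Its coefficients do not form a Weyl function, since they vanish on all graphs that are not stable. Thus for sums of stabilizable graphs the optimal bound lies between $k$ and $2k$; we do not determine it. Theorem~\ref{main} applies to these sums in every dimension.
\end{remark}

\section{Weyl functions as sums over forests}\label{secforest}

In (K), a Weyl function is freely determined by its values on stable graphs \cite{Xu}. In this section we consider (R) and (H), where the free data are as follows.

\begin{definition}
A function $\psi$ on $\mathcal G(k)$ is a \emph{Bianchi function} if $\psi(H_h)=0$ for every flag $(H,h)$.
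\end{definition}

This condition only compares different markings of one underlying graph.

A \emph{tree} $T$ is defined like a graph, except that it is connected, has no cycles, has at most one distinguished vertex $\bullet$, and has a set $L$ of unmatched half-edges, called legs. Put $L^+=L\cup\{\bullet\}$ if $\bullet$ is present, and $L^+=L$ otherwise. For a half-edge $x$, let $L_x\subset L^+$ consist of the elements reached by leaving the vertex of $x$ through $x$. For a leg, $L_x=\{x\}$. The sets $L_x$ at an ordinary vertex partition $L^+$, and so do the two sets $L_x,L_{x'}$ of an edge. A side of an edge that does not contain $\bullet$ has at least two legs. In (H) we list each admissible pair with its unbarred element first.

Let $s=(s_{ij})$ be a matrix indexed by $L^+$ with zero diagonal. In (R) we call $s$ \emph{balanced} if it is symmetric and the row of each leg has sum zero. In (H) we call it balanced if the row of each unbarred leg and the column of each barred leg have sum zero. Write $s(I,J)=\sum_{i\in I,\,j\in J}s_{ij}$. If no denominator vanishes, put
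\begin{equation}\label{eqamp}
A_s(T)=\prod_{\text{markings }(a,b)}s(L_a,L_b)\Big/\prod_{\text{edges }(x,x')}s(L_x,L_{x'}).
\end{equation}

\begin{lemma}\label{tree}
Let $s$ be balanced and let $(T,h)$ be a flag. Then $A_s(T_h)=0$ if $h$ is a leg, and $A_s(T_h)=A_s(T/h)$ otherwise.
\end{lemma}

\begin{proof}
In (H) we assume that $h$ is unbarred; the other case is obtained by transposing. In $A_s(T_h)$, the vertex $v$ of $h$ contributes
$$\sum_{a\text{ at }v,\ a\neq h}s(L_h,L_a)=s(L_h,L^+\setminus L_h).$$
If $h$ is a leg, this is a row sum and vanishes. Otherwise it cancels the denominator of the edge $(h,h')$. The contraction does not change $L_x$ for any surviving half-edge $x$. So the remaining factors are those of $T/h$, unless $h'$ belongs to a marking $(b,h')$. In that case $s(L_b,L_{h'})=\sum_{a\neq h}s(L_b,L_a)$ with $a$ at $v$, and this is the sum over markings in the definition of $T/h$.
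\end{proof}

We now choose balanced matrices for which \eqref{eqamp} is defined on all trees.

For trees containing $\bullet$, let $s^\bullet_{ij}=1$ for distinct legs $i,j$, and let $s^\bullet_{i\bullet}=s^\bullet_{\bullet i}=1-|L|$. An edge that separates $l\geq2$ legs from $\bullet$ has denominator $l(1-l)\neq0$.

For trees without $\bullet$, we define a matrix $s^\rho$ for each admissible pair of legs $\rho=(a,b)$. In (R), let $r=|L|-2$ and put, for $i\neq j$,
\begin{equation}\label{eqs}
s^\rho_{ij}=\frac1{r(r+1)}\times\begin{cases}r(r-1),&\{i,j\}=\{a,b\},\\ 1-r,&|\{i,j\}\cap\{a,b\}|=1,\\ 2,&\{i,j\}\cap\{a,b\}=\emptyset.\end{cases}
\end{equation}
This matrix is balanced. Suppose that one side of an edge contains $l$ legs other than $a,b$. If it contains neither $a$ nor $b$, then $l\geq2$ and the denominator is $-2l(l-1)/(r(r+1))$. If it contains exactly one of them, then $1\leq l\leq r-1$ and the denominator is $2l(r-l)/(r(r+1))$. So no denominator vanishes.

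In (H), let $U$ and $\bar U$ be the sets of unbarred and barred legs. Both are nonempty, as one sees by following outward or inward edges. Let $\varepsilon=1/(|L|-1)$ if one of them has a single element, and $\varepsilon=0$ otherwise. Fix numbers $\tau,\tau'$ that are algebraically independent over $\mathbb Q$. Put
$$s^\rho_{ij}=\delta_{ia}\delta_{jb}-\varepsilon,\qquad s^\rho_{ji}=\tau'\qquad(i\in U,\ j\in\bar U).$$
Let $p=|U|$ and $R_i=\sum_{j\in\bar U}s^\rho_{ij}$. For $i\in U\setminus\{a\}$ and $j\in U\setminus\{a,i\}$, put
$$s^\rho_{ai}=-\frac{R_a}{p-1},\qquad s^\rho_{ia}=-R_i-(p-2)\tau,\qquad s^\rho_{ij}=\tau .$$
On $\bar U\times\bar U$ use the transposed rule, with $b$, $|\bar U|$ and the column sums over $U$ in place of $a$, $p$ and the $R_i$. This matrix is balanced.

Consider a denominator $s^\rho(I,J)$, where $L=I\sqcup J$ and $|I|,|J|\geq2$. If $I$ meets $\bar U$ and $J$ meets $U$, then $\tau'$ occurs in it with a positive coefficient. If $I\subsetneq U$ and $l=|I\setminus\{a\}|$, then $\tau$ occurs with coefficient $l(p-1-l)\neq0$ when $a\in I$, and $-l(l-1)\neq0$ when $a\notin I$. The case $J\subsetneq\bar U$ is symmetric. Finally $s^\rho(U,\bar U)=1$ when $I=U$, since then $\varepsilon=0$. So again no denominator vanishes.

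\begin{lemma}\label{proj}
Let $\psi$ be a function on the admissible pairs of $L$. Suppose that $\sum_{a\neq h}\psi(\{h,a\})=0$ for each $h$ that is admissible with all other legs. Then $\sum_\rho\psi(\rho)s^\rho_{ij}=\psi(\{i,j\})$ for each admissible pair $(i,j)$.
\end{lemma}

\begin{proof}
In (H) this is clear, because $\sum_\rho\psi(\rho)=0$ whenever $\varepsilon\neq0$. In (R), the values of $\psi$ on the pairs that share one element with $\{i,j\}$ add up to $-2\psi(\{i,j\})$. All values add up to zero, so those on the pairs disjoint from $\{i,j\}$ add up to $\psi(\{i,j\})$. The claim follows from $r(r-1)-2(1-r)+2=r(r+1)$.
\end{proof}

A \emph{forest} of a graph $H$ is a set $F$ of edges such that each component of the spanning subgraph with edge set $F$ has no cycle and at most one distinguished vertex. We regard these components as trees, whose legs are the half-edges not lying on $F$. Let $H/F$ be the unmarked graph obtained by contracting each component to a vertex. For a function $\psi$ on $\mathcal G(k)$, put
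\begin{equation}\label{eqforest}
\widetilde\psi(H)=\sum_F\sum_\rho\psi(H/F,\rho)\prod_T A_{s^{\rho(T)}}(T).
\end{equation}
Here $F$ runs over the forests of $H$, $\rho$ over the markings of $H/F$, and $T$ over the components. The symbol $\rho(T)$ means the marking of the vertex $T$ of $H/F$, or $\bullet$ if this vertex is distinguished.

\begin{theorem}\label{forest}
In the cases (R) and (H), the following hold.

(i) The map $\psi\mapsto\widetilde\psi$ is a linear isomorphism from the space of Bianchi functions onto the space of Weyl functions.

(ii) For every $n\geq1$, a polynomial $P_c$ is invariant in dimension $n$ if and only if it coincides in that dimension with $P_{\widetilde\psi}$ for some Bianchi function $\psi$.
\end{theorem}

\begin{proof}
We first show that $\widetilde\psi$ is a Weyl function. Let $(H,h)$ be a flag and $e=\{h,h'\}$. If $e\notin F$, then $h$ is a leg, and $F$ contributes zero to $\widetilde\psi(H_h)$ by Lemma~\ref{tree}. This settles the case where $e$ is a loop. Otherwise $F\mapsto F\setminus\{e\}$ is a bijection from the forests containing $e$ to the forests of the contracted graph, and it preserves $H/F$. Lemma~\ref{tree}, applied to the component containing $e$, gives $\widetilde\psi(H_h)=\widetilde\psi(H/h)$.

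Let $\Pi\psi$ be the term $F=\emptyset$ of \eqref{eqforest}. By the preceding argument, $\Pi\psi$ is always a Bianchi function. If $\psi$ is a Bianchi function, then $\Pi\psi=\psi$, by Lemma~\ref{proj} applied at each ordinary vertex in turn. In that case $\widetilde\psi(H)-\psi(H)$ involves only values of $\psi$ on graphs with fewer ordinary vertices than $H$. This proves injectivity.

Now suppose that $c$ vanishes on graphs with fewer than $j$ ordinary vertices. Let $c_j$ be the part of $c$ supported on graphs with exactly $j$ ordinary vertices. If $c$ is a Weyl function, then $c_j$ is a Bianchi function by \eqref{eqweyl}. So $c-\widetilde{c_j}$ is a Weyl function that vanishes on graphs with at most $j$ ordinary vertices. Since $|V(H)|\leq2k$, repeating this step proves surjectivity.

For (ii), the ``if'' part follows from Theorem~\ref{range}~(i). Conversely, let $c$ and $j$ be as above, and assume only that $P_c$ is invariant in dimension $n$. When $|V(X)|=j$, the equation $\Delta=0$ reduces to $C(X_h,\chi)=0$. By Lemma~\ref{proj}, $C(X,\chi)$ is then fixed by $\Pi$ as a function of the markings of $X$. Put $\psi=\Pi c_j$. Since $\Pi$ acts only on markings, it commutes with the sum over matchings in Lemma~\ref{coeff}. Hence $P_\psi$ and $P_{c_j}$ have the same coefficients in dimension $n$. In this dimension we therefore have
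$$P_c-P_{\widetilde\psi}=P_{c'},\qquad c'=(c-c_j)-(\widetilde\psi-\psi).$$
The left-hand side is invariant, and $c'$ vanishes on graphs with at most $j$ ordinary vertices. Repeating this step completes the proof.
\end{proof}

\begin{example}
Consider (R) with $k=1$ and $m=0$. A Bianchi function vanishes on graphs with a trivalent vertex and satisfies $\psi(g_{ii,jj})+2\psi(g_{ij,ij})=0$. Take $\psi(g_{ii,jj})=4$. Let $T$ be a tree with two trivalent vertices, one of which carries the legs $1,2$. Then $A_s(T)=-\epsilon_1\epsilon_2s_{12}/2$, where a vertex has $\epsilon=-1$ if its marking meets the edge and $\epsilon=1$ otherwise. Formula \eqref{eqforest} gives the following values.
$$\begin{array}{c|c|c}
H&|\Aut(H)|&\widetilde\psi(H)\\ \hline
g_{ii,jj}&4&4\\
g_{ij,ij}&2&-2\\
g_{ij,l}\,g_{ij,l}&4&3\\
g_{ij,l}\,g_{il,j}&2&-1\\
g_{ii,l}\,g_{jj,l}&8&-2\\
g_{ii,l}\,g_{jl,j}&2&2\\
g_{il,i}\,g_{jl,j}&2&-2
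\end{array}$$
With repeated indices contracted by the inverse metric, we obtain
\begin{multline*}
P_{\widetilde\psi}=g_{ij,ij}-g_{ii,jj}+\tfrac34g_{ij,l}g_{ij,l}-\tfrac12g_{ij,l}g_{il,j}\\
-\tfrac14g_{ii,l}g_{jj,l}+g_{ii,l}g_{jl,j}-g_{il,i}g_{jl,j},
\end{multline*}
which is the scalar curvature in arbitrary coordinates.
\end{example}

\appendix

\section{Generators of polynomial vector fields}

The following fact is classical (cf.\ \cite[\S13]{KMS}). We include the short proof.

\begin{lemma}\label{gen}
The Lie algebra $\bigoplus_{r\geq2}\mathfrak g_r$ is generated by $\mathfrak g_2$ if $n\geq2$, and by $\mathfrak g_2$ and $\mathfrak g_3$ if $n=1$.
\end{lemma}

\begin{proof}
Let $|\alpha|\geq3$. We have
\begin{align*}
[z_i^2\partial_i,\ z^\alpha z_i^{-1}\partial_i]&=(\alpha_i-3)\,z^\alpha\partial_i&&(\alpha_i\geq1),\\
[z_iz_j\partial_i,\ z^\alpha z_j^{-1}\partial_i]&=(\alpha_i-1)\,z^\alpha\partial_i&&(j\neq i,\ \alpha_j\geq1).
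\end{align*}
Hence $z^\alpha\partial_i\in[\mathfrak g_2,\mathfrak g_{|\alpha|-1}]$, except possibly when $z^\alpha=z_i^3$. If $n\geq2$, this remaining field is obtained from
$$[z_i^2\partial_j,\ z_iz_j\partial_i]=z_i^3\partial_i-2z_i^2z_j\partial_j\qquad(j\neq i).$$
The lemma follows by induction on $|\alpha|$.
\end{proof}

\end{document}
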